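\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\d{\delta}
\def\s{\sigma}
\def\p{\partial}
\def\ra{\rightarrow}
\def\dra{\dashrightarrow}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\bC{\mathbb C}
\def\bP{\mathbb P}
\def\bZ{\mathbb Z}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}

\begin{document}
\title[$\d$-invariants]{The $\d$-invariants of a polarized dynamical system:\\ existence and flat factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polarized (or, more generally, int-amplified) endomorphism of a projective variety over a number field has a non-constant arithmetic differential invariant at one good prime if and only if it has one at almost all primes, and that this happens exactly when a finite cover of it has a factor on a torus or on an abelian variety.
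\end{abstract}
\maketitle

\section{Introduction and main results}

In this paper we decide, in any dimension, which polarized dynamical systems have a non-trivial quotient in Buium's $\d$-geometry. The guiding conjecture of \cite{book} concerns correspondences on curves. It predicts that non-constant $\d$-invariants exist, at almost all primes, essentially only for correspondences that can be uniformized analytically. The study of $\d$-invariants in higher dimension is among the open problems in \cite[Section 3]{survey}. Our answer for dynamical systems is Theorem \ref{main}. We begin with the terminology it uses.

By a {\it system} over a field we mean a pair $(X,f)$, where $X$ is a geometrically integral projective variety of dimension $N\geq 1$ and $f:X\ra X$ is a morphism such that $f^*L\otimes L^{-1}$ is ample for some ample line bundle $L$. These are the int-amplified endomorphisms of \cite{meng}. They include the polarized ones, for which $f^*L\simeq L^q$ with $q\geq 2$, and hence all endomorphisms of $\bP^N$ of degree at least $2$.

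A system in characteristic zero has a {\it flat factor} if, over the algebraic closure of the ground field, there exist
\begin{itemize}
\item a system $(Y,g)$ and a finite surjective map $\pi:Y\ra X$ with $\pi\circ g=f\circ\pi$;
\item a torus or an abelian variety $G$ of positive dimension, and a map $\alpha:G\ra G$ which is an isogeny followed by a translation;
\item a dominant rational map $h:Y\dra G$ with $h\circ g=\alpha\circ h$.
\end{itemize}

Fix a prime $p$. Let $k$ be an algebraic closure of ${\mathbb F}_p$, let $R=W(k)$ and let $K=R[1/p]$. A {\it system over $R$} is a pair $(X,f)$ as above, with $X$ flat and projective over $R$ with geometrically integral fibers, such that the reduction of $f$ mod $p$ is separable. Let $M_n$ be the completed function field of the $p$-jet space $J^n(X)$ at the generic point of its special fiber; cf. section 2. Then $f$ induces an endomorphism $\s$ of $M_n$. A {\it $\d$-invariant} of $f$ is an element of some $M_n$ fixed by $\s$. It is {\it constant} if it lies in $K$.

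A system over a number field yields a system over $R$ at all but finitely many primes. Call a prime {\it good} if it is unramified and the system has a model there which is a system over $R$.

\begin{theorem}
\label{main}
The following hold:

1) If a system over $R$ has a non-constant $\d$-invariant then its generic fiber has a flat factor.

2) If a system over a number field has a flat factor then it has a non-constant $\d$-invariant at all but finitely many primes.
\end{theorem}

\begin{corollary}
\label{cor1}
For a system over a number field the following are equivalent: it has a non-constant $\d$-invariant at one good prime; it has one at all but finitely many primes; it has a flat factor.
\end{corollary}

\begin{corollary}
\label{cor2}
Let $f:\bP^N_R\ra\bP^N_R$ have degree at least $2$ and separable reduction. Assume that $f$ has a non-constant $\d$-invariant. Then, over $\overline K$:

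1) some irreducible component of the critical hypersurface of $f$ is preperiodic;

2) if $N=1$, then $f$ is conjugate to a power map, to a Chebyshev polynomial up to sign, or to a Latt\`es map.
\end{corollary}

\begin{remark}
Here is how the theorem compares with earlier work.

1) For $X=\bP^1$, invariants of power, Chebyshev and Latt\`es maps were constructed from $\d$-characters in \cite{BZ,book}. Our proof of assertion 2) uses the same idea. The converse results of \cite{BZ,modp,book} concern rational functions over number fields. They need invariants at infinitely many primes and go through invariant forms mod $p$. Assertion 1) holds in every dimension, needs a single prime, and allows transcendental coefficients.

2) In higher dimension one has to speak of factors, because the product of a Latt\`es map with any other system has non-constant $\d$-invariants.

3) The quotients in \cite{book} are built from invariant sections of $\d$-line bundles. The ratio of two such sections of the same weight is a $\d$-invariant in our sense, so assertion 1) applies to them.

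4) We do not describe the field of all $\d$-invariants when it is non-trivial, and we do not treat correspondences other than graphs of maps.
\end{remark}

\begin{remark}
The proof of assertion 1) has three parts. The formal infinitesimal symmetries of a $\d$-invariant give a $p$-adic analytic connection of finite rank which is preserved by $f$ (section 4). This connection is algebraic (Lemma \ref{alg}). Finally its monodromy is virtually unipotent, and this produces the flat factor (section 3).

The last part has precedents in complex dynamics. Casale \cite{casale} determined the rational functions with a non-trivial Galois envelope. Invariant foliations of codimension one are studied in \cite{FP,LPRT}. Connections preserved by $z\mapsto z^d$, or by an isogeny of an elliptic curve, are studied in \cite{SS,SHR}. None of these results is used below.
\end{remark}

\section{Review of $p$-jets and complements}

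We refer to \cite{char,book} for $p$-jet spaces. Let $X$ be a flat $R$-scheme of finite type with integral special fiber $\overline X$. Let $\zeta$ be the generic point of $\overline X$ and set $\cO=\cO_{X,\zeta}$. Choose a smooth affine neighborhood $U$ of $\zeta$ with \'etale coordinates $T=(T_1,\dots,T_N)$. Then $\cO(J^n(U))$ is the $p$-adic completion of $\cO(U)[T',\dots,T^{(n)}]$. There are ring homomorphisms $\phi:\cO(J^n(U))\ra\cO(J^{n+1}(U))$ which lift Frobenius, extend the Frobenius automorphism of $R$, and satisfy
\begin{equation}
\label{phi}
\phi(T_a^{(j)})=(T_a^{(j)})^p+pT_a^{(j+1)}.
\end{equation}
Localize $\cO(J^n(U))$ at $(p)$, complete, and invert $p$. The result is the field $M_n=M_n(X)$. It is a complete discretely valued field with uniformizer $p$ and residue field
$$\overline M_n=k(\overline X)(T',\dots,T^{(n)}).$$
We have $M_n\subset M_{n+1}$ and $\phi:M_n\ra M_{n+1}$. The field $K(X)$ is dense in $M_0$, and $K$ is algebraically closed in $M_n$. The construction is functorial for rational maps that are defined and smooth at $\zeta$. In particular, for a system over $R$, the map $\s$ is $K$-linear and commutes with $\phi$.

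All derivations of $M_n$ will be continuous and $K$-linear, and all closed subfields will contain $K$. A bar denotes the residue field. The next two lemmas control a $p$-adically closed ring through its reduction mod $p$ and its derivations. This technique was used in \cite{BS} to compute the global functions on the first $p$-jet space of an elliptic curve.

\begin{lemma}
\label{der}
Let $C\subset M_n$ be a closed subfield. Let $g_1,\dots,g_m\in M_n$ be integral elements whose reductions are algebraically independent over $\overline C$. Then there is a derivation of $M_n$ which vanishes on $C$ and takes any prescribed values at the $g_i$.

Consequently, if $C'\supset C$ is a closed subfield killed by all derivations that kill $C$, then $\overline{C'}$ is algebraic over $\overline C$.
\end{lemma}

{\it Proof}. We may assume that the reductions form a transcendence basis of $\overline M_n$ over $\overline C$. The valuation on $C(g_1,\dots,g_m)$ is the Gauss valuation, so the $\p/\p g_i$ extend to the closure $C_1$ of this field. The extension $\overline M_n/\overline C_1$ is finite, and both fields $C_1\subset M_n$ are complete with uniformizer $p$. So $M_n/C_1$ is finite. As the characteristic is zero, the $\p/\p g_i$ extend continuously to $M_n$. Now take linear combinations.\qed

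\medskip

By \eqref{phi} the elements $\phi^iT_a$, $0\leq i\leq n$, generate the field $K(T,\dots,T^{(n)})$. The algebraic closure of this field in $M_n$ is dense. So the derivations of $M_n$ have a basis $\p_{i,a}$ dual to the $\phi^iT_a$. The $\p_{i,a}$ commute, and $\p_{i+1,a}\circ\phi=\phi\circ\p_{i,a}$. Up to powers of $p$ they are the conjugate derivations of \cite{book}. We write $\p_a=\p_{0,a}$, and we write $\p'$ for any of the $\p_{i,a}$ with $i\geq1$.

\begin{lemma}
\label{const}
1) The common kernel of the $\p'$ on $M_n$ is $M_0$.

2) The common kernel of the $\p_a$ on $M_n$ is $\phi(M_{n-1})$ if $n\geq 1$, and is $K$ if $n=0$.
\end{lemma}

{\it Proof}. In each case let $C'$ be the kernel and let $C\subset C'$ be the field claimed to equal it. A derivation killing $C$ is a linear combination of the derivations under consideration. By Lemma \ref{der}, $\overline{C'}$ is algebraic over $\overline C$. It suffices to show that $\overline{C'}=\overline C$. In 1), and in 2) for $n=0$, this holds because $\overline C$ is algebraically closed in $\overline M_n$.

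In the remaining case $\overline C=\overline M_{n-1}^{\,p}$, so $\overline{C'}\subset\overline M_{n-1}$. Applying $\p_a$ to \eqref{phi} gives $\p_aT_b^{(j)}=0$ for $b\neq a$, and
$$\p_aT_a^{(j)}=(-1)^j\,(T_aT_a'\cdots T_a^{(j-1)})^{p-1}.$$
So $\p_a$ induces a derivation of $\overline M_{n-1}$. For $m=\sum e_jp^j<p^n$ with $0\leq e_j<p$, put $\mu_a(m)=\prod_j(T_a^{(j)})^{e_j}$. The products $\prod_a\mu_a(m_a)$ form a basis of $\overline M_{n-1}$ over $\overline C$. For $m>0$ the formula above gives
$$\p_a\mu_a(m)\in {\mathbb F}_p^\times\,\mu_a(m-1)+\sum_{m'<m-1}\overline C\,\mu_a(m').$$
The first term comes from the lowest non-zero digit of $m$. Hence the common kernel of the $\p_a$ on $\overline M_{n-1}$ is $\overline C$.\qed

\medskip

Let now $(X,f)$ be a system over a field. The map $f$ is finite; let $d$ be its degree. There is a rational number $q>1$ such that $f^*L-qL$ is ample. Then $f^{r*}L-q^rL$ is nef for all $r\geq 1$, and therefore
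\begin{equation}
\label{ineq}
L\cdot(f^{r*}L)^{N-1}\leq q^{-r}d^r\,L^N.
\end{equation}

\begin{lemma}
\label{nolin}
Let $(X,f)$ be a system over an algebraically closed field. If $h:X\dra\bP^m$ satisfies $h\circ f=A\circ h$ with $A\in PGL_{m+1}$, then $h$ is constant. In particular the rational functions fixed by $f$ are constant.
\end{lemma}

{\it Proof}. We may assume $X$ normal. Let $D$ be the pull-back by $h$ of a general hyperplane, an effective Weil divisor. Since $f$ is finite, $f^*D\sim D$, and so $f^r_*D\sim d^rD$. Choose $c$ such that $cL-D$ is linearly equivalent to an effective divisor. By \eqref{ineq},
$$d^r\,D\cdot L^{N-1}=D\cdot(f^{r*}L)^{N-1}\leq c\,q^{-r}d^r\,L^N.$$
Letting $r\ra\infty$ gives $D=0$.\qed

\medskip

The next lemma takes us from $p$-adic analysis back to algebraic geometry. Its proof contracts degrees in the way the Cartier operator does in Christol's theorem \cite{christol}.

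\begin{lemma}
\label{alg}
Let $(X,f)$ be a system over $R$ and let $A\in GL_m(\cO)$. Let $\ell\subset M_0^m$ be an $M_0$-subspace with $A\s(\ell)\subset\ell$. Then $\ell$ is spanned by vectors in $K(X)^m$.
\end{lemma}

{\it Proof}. Passing to an exterior power, we may assume that $\ell$ is a line. Let $w\in\widehat\cO^m$ be a generator which is not divisible by $p$. Then $A^{-1}w$ is a unit multiple of $\s(w)$. Say that $t\in H^0(X,L^n)^m$ is a {\it $j$-generator} of degree $n$ if, after trivializing $L$ at $\zeta$, we have $t\equiv uw$ mod $p^j$ for some $u\in\widehat\cO^\times$. Clearing denominators shows that $j$-generators exist for each $j\geq1$. Let $n_j$ be their least degree.

Replacing $L$ by a power, choose positive integers $b,c$ and sections
$$e\in H^0(L),\qquad e'\in H^0(f^*L^b\otimes L^{-b-1}),\qquad s\in H^0(L^c),$$
none of which vanishes at $\zeta$. We may arrange that $sA^{-1}$ has entries in $H^0(L^c)$, and that the sheaf ${\mathcal Hom}(f_*\cO_X,L^c)$ is globally generated.

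Let $t$ be a $j$-generator of degree $n$, and put $l=\lceil (n+c)/(b+1)\rceil$. The vector
$$t'=e^{(b+1)l-n-c}\,(e')^l\,sA^{-1}t\ \in\ H^0(f^*L^{bl})^m=H^0(L^{bl}\otimes f_*\cO_X)^m$$
satisfies $t'\equiv u'\s(w)$ mod $p^j$ for a unit $u'$. The module $(f_*\cO_X)_\zeta$ is free over $\cO$, and $u'$ is not divisible by $p$ in its completion. So there is a map $\lambda:f_*\cO_X\ra L^c$ for which $\lambda(u')$ is a unit. Then $\lambda(t')\equiv\lambda(u')w$ mod $p^j$. Thus $\lambda(t')$ is a $j$-generator of degree $bl+c$, and
$$n_j\leq\frac{b}{b+1}(n_j+c)+b+c.$$

It follows that the $n_j$ are bounded. Multiplying by powers of $e$, we get $j$-generators $t_j$ of a single degree $n$. They lie in the finite free $R$-module $\Lambda=H^0(X,L^n)^m$ but not in $p\Lambda$, and their images in $M_0^m/\ell$ tend to $0$. Since $K$ is complete, an injective linear map from a finite dimensional $K$-space to a normed space is a homeomorphism onto its image. So $\Lambda\otimes K\ra M_0^m/\ell$ is not injective, and $\ell$ contains a non-zero vector of $K(X)^m$.\qed

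\section{Complements on invariant connections}

In this section $(X,f)$ is a system over $\bC$, with $X$ normal and $L$ very ample. A {\it connection} is a finite dimensional $\bC(X)$-space $V$ with an integrable connection. It is {\it invariant} if $f^*V\simeq V$. We view such an isomorphism as an $f^*$-semilinear map $\Phi:V\ra V$. The letter $c$ denotes constants independent of the iteration index $r$.

\begin{lemma}
\label{reg}
Let $V$ be an invariant connection, and let $\eta$ be a rational $1$-form with $f^*\eta=\lambda\eta$, $\lambda\in\bC^\times$. There is a countable union $Z$ of proper closed subsets of $X$ with the following property. For every irreducible curve $C\not\subset Z$, the restriction of $V$ to the normalization of $C$ has regular singularities, and the restriction of $\eta$ has at most simple poles.
\end{lemma}

{\it Proof}. For a connection on a smooth projective curve let $\operatorname{Irr}$ be the sum of its local irregularities; cf. \cite{deligne}. It vanishes exactly for regular connections. It is multiplied by $e$ under pull-back by a map of degree $e$. It is at most the rank times the degree of the polar divisor of any connection matrix.

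Fix a connection matrix for $V$ and a section $s$ of a power of $L$ that clears its denominators. For any smooth projective curve $\iota:C'\ra X$, with no component mapped into $\{s=0\}$, we get $\operatorname{Irr}(\iota^*V)\leq c\deg\iota^*L$.

Let $\iota_r:C_r\ra X$ be the normalization of the union of the curves lying over $C$ under $f^r$. We choose $Z$ so that, for all $r$, the map $f^r$ is \'etale at the generic points of these curves, while $s$ and the isomorphism $f^{r*}V\simeq V$ are defined and invertible there. Then $C_r$ has degree $d^r$ over $C$, and $\iota_r^*V$ is the pull-back of $V|_C$. Also $\deg\iota_r^*L\leq q^{-r}d^r\,L\cdot C$. Hence
$$d^r\operatorname{Irr}(V|_C)=\operatorname{Irr}(\iota_r^*V)\leq c\,q^{-r}d^r,$$
so $\operatorname{Irr}(V|_C)=0$.

The same argument applies to the rank one connection with matrix $\eta$. Indeed its irregularity on a curve is $\sum_P\max(0,-\operatorname{ord}_P\eta-1)$, which does not change when $\eta$ is multiplied by $\lambda^r$.\qed

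\medskip

The proof of the next lemma is a length--area argument, of the kind used for inverse branches in \cite{BD}.

\begin{lemma}
\label{mon}
Let $V$ be an invariant connection. Then the identity component of the Zariski closure of its monodromy group is unipotent.
\end{lemma}

{\it Proof}. Let $U\subset X$ be a smooth Zariski open set on which $V$ has no singularities, and let $\rho$ be the monodromy representation of $\pi_1(U)$. Fix any absolute value on the field $\bC$, archimedean or not. For a loop $\gamma$ let $\tau(\gamma)$ be the logarithm of the spectral radius of $\rho(\gamma)$ for this absolute value. We will show that $\tau(\gamma)\leq0$.

\medskip

{\it Step 1}. There are non-constant rational functions $u_1,\dots,u_m$ such that
\begin{equation}
\label{word}
\tau(\gamma)\leq c\sum_j\int_\gamma|du_j/u_j|
\end{equation}
for all smooth loops $\gamma$ in $U$ that avoid their zeros and poles.

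To see this, take a smooth compactification of $U$ with simple normal crossing boundary. Its real oriented blow-up along the boundary is a compact manifold with corners, homotopy equivalent to $U$. Fix a Riemannian metric on it. A loop of length $l$ is freely homotopic to a word of length at most $cl$ in fixed generators, so $\tau\leq cl$. At each point of the compactification choose rational local coordinates $z_1,\dots,z_N$, such that those vanishing at the point define the boundary. In polar coordinates one sees that the metric is locally bounded by $c\sum|dz_i/z_i|$. By compactness finitely many of these functions suffice.

\medskip

{\it Step 2}. We may assume that $\gamma$ is immersed. A tubular neighborhood gives a local diffeomorphism $S^1\times B\ra U$, with $B$ a closed ball of real dimension $2N-1$. This is a family of loops $\gamma_t$, $t\in B$, homotopic to $\gamma$. Almost all $\gamma_t$ avoid any given proper algebraic subset.

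So, for almost all $t$, the set $f^{-r}(\gamma_t)$ is a union of loops along which $f^{r*}V\simeq V$ holds and \eqref{word} applies. Their degrees over $\gamma_t$ add up to $d^r$, and a loop of degree $e$ has monodromy conjugate to $\rho(\gamma)^e$. Let $\omega$ be the Fubini--Study form of $L$ and put $\omega_r=f^{r*}\omega$. Sum \eqref{word} over these loops and integrate over $B$. Since $f^r$ is generically a local isometry from $\omega_r$ to $\omega$, we get
\begin{equation}
\label{av}
d^r\,\tau(\gamma)\leq c\sum_j\int_X|du_j/u_j|_{\omega_r}\,\omega_r^N.
\end{equation}

\medskip

{\it Step 3}. Let $u$ be one of the $u_j$ and put $\beta=du/u$. Let $W_r\subset X$ be the set where $|\log|u||\leq br$, with $b$ a constant to be chosen. The form $|\beta|^2_{\omega_r}\omega_r^N$ is a constant multiple of $i\beta\wedge\overline\beta\wedge\omega_r^{N-1}$. Integrate first over the level sets of $u$ and use \eqref{ineq}. This gives
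$$\int_{W_r}|\beta|^2_{\omega_r}\,\omega_r^N\leq c\,br\,q^{-r}d^r.$$
Since $\int_X\omega_r^N=c\,d^r$, the Cauchy--Schwarz inequality shows that $W_r$ contributes at most $c\sqrt{br}\,q^{-r/2}d^r$ to \eqref{av}.

For the complement, pass to a smooth projective model of $X$ on which the divisor of $u$ has simple normal crossings, and fix a K\"ahler form $\omega'$ there. The eigenvalues of $\omega_r$ with respect to $\omega'$ are bounded by an exponential function of $r$. Hence $|\beta|_{\omega_r}\omega_r^N\leq c_1^r\,|\beta|_{\omega'}(\omega')^N$ for some $c_1$. In local coordinates one checks that $\max(|u|,|u|^{-1})^\epsilon\,|\beta|_{\omega'}$ is integrable for small $\epsilon>0$. So the complement of $W_r$ contributes at most $c\,c_1^re^{-\epsilon br}$. This is bounded once $b$ is large.

Dividing \eqref{av} by $d^r$ and letting $r\ra\infty$, we obtain $\tau(\gamma)\leq0$.

\medskip

{\it Step 4}. Thus each eigenvalue of each $\rho(\gamma)$ has size at most $1$ for every absolute value on $\bC$. Such a number is algebraic, and by Kronecker's theorem it is a root of unity. These roots of unity have bounded degree over the finitely generated field spanned by the entries of $\rho$, so they are finite in number. The characteristic polynomial therefore takes finitely many values on the Zariski closure of the monodromy group. Hence it is constant on the identity component.\qed

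\begin{proposition}
\label{flat}
Let $(V,\Phi)$ be an invariant connection. Let $P\neq0$ be a $\bC(X)$-space of rational $1$-forms with $f^*P\subset P$. Assume there is a $\bC(X)$-linear embedding $P\subset V$ under which $\Phi$ restricts to $f^*$. Then $(X,f)$ has a flat factor.
\end{proposition}

{\it Proof}. {\it Step 1}. Let $E/\bC(X)$ be the finite Galois extension defined by the group of components of the Zariski closure of the monodromy. By Lemma \ref{mon}, $V$ has unipotent monodromy over $E$. Moreover $E$ embeds in every finite extension of $\bC(X)$ with this property. Since $f^*V\simeq V$, the extension $\bC(X)\stackrel{f^*}{\longrightarrow}\bC(X)\subset E$ has this property. So $f^*$ extends to an endomorphism of $E$.

Let $Y$ be the normalization of $X$ in $E$. Then $f$ lifts to a finite morphism $g:Y\ra Y$, and $(Y,g)$ is a system. We pull back $V$, $\Phi$ and $P$ to $Y$.

\medskip

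{\it Step 2}. We claim that there is a non-zero rational $1$-form $\eta$ on $Y$, logarithmic on some smooth model with simple normal crossing boundary, such that $g^*\eta=\lambda\eta$ with $\lambda\in\bC^\times$.

Suppose first that the monodromy $\rho$ on $Y$ is non-trivial. Its Zariski closure $H$ is a non-trivial connected unipotent group. The classes $\chi\circ\rho$, for $\chi\in\operatorname{Hom}(H,{\mathbb G}_a)$, form a non-zero finite dimensional subspace of $\varinjlim H^1(U,\bC)$, where $U$ runs over the smooth Zariski open subsets of $Y$. This subspace is stable under $g^*$, because $g^*V\simeq V$ and subgroups of finite index remain Zariski dense in $H$. So it contains an eigenvector. By \cite{hodge}, for a good compactification $\widetilde Y=U\cup D$ we have
$$H^1(U,\bC)=H^0(\widetilde Y,\Omega^1(\log D))\oplus\overline{H^0(\widetilde Y,\Omega^1)},$$
compatibly with restriction and with $g^*$. We take for $\eta$ the first component of the eigenvector if it is non-zero, and the conjugate of the second component otherwise.

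Suppose now that the monodromy is trivial. In a rational basis of $V$, the horizontal sections have coordinates that are holomorphic on a Zariski open set. By Lemma \ref{reg} these coordinates are meromorphic on very general curves. By Baire's theorem, applied to their Laurent coefficients along each boundary divisor, they are meromorphic on a smooth projective model. So they are rational. Thus $V=V_0\otimes\bC(Y)$, with $V_0$ the space of horizontal sections, and $\Phi$ acts through an automorphism of $V_0$. The subspace $P$ defines an equivariant rational map from $Y$ to a Grassmannian of $V_0$, which is constant by Lemma \ref{nolin}. Hence $P\cap V_0\neq0$, and we take for $\eta$ an eigenvector in it.

By Lemma \ref{reg}, this $\eta$ has at most simple poles on every smooth projective model of $Y$. That forces $\eta$ to be logarithmic. Otherwise, in coordinates centered at a general point of some divisor $z=0$, we would have $\eta=z^{-1}(a_0\,dz+\sum a_i\,dw_i)$ with $a_1(0)\neq0$. The blow-up $z=s^2u$, $w_1=s$ would then produce a double pole along $s=0$. The claim is proved.

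\medskip

{\it Step 3}. Every smooth variety $U$ has a universal map $U\ra A_U$ to a semiabelian variety, unique up to translation. It identifies the invariant $1$-forms on $A_U$ with the logarithmic $1$-forms on $U$, and it identifies $H_1(A_U,\bZ)$ with $H_1(U,\bZ)$ modulo torsion \cite{iitaka}.

Take $U\subset Y$ on which $\eta$ is regular. Let $G$ be the quotient of $A_U$ by the largest connected algebraic subgroup on which $\eta$ vanishes. We get $h:U\ra G$ and an invariant form $\eta_0$ with $\eta=h^*\eta_0$. The form $\eta_0$ vanishes on no connected subgroup of $G$ of positive dimension.

Put $U'=U\cap g^{-1}(U)$. Since $H_1(U',\bZ)\ra H_1(U,\bZ)$ is onto, the natural surjection $\pi_1:A_{U'}\ra G$ has connected kernel. Up to translation, $h\circ g$ is induced by a homomorphism $\pi_2:A_{U'}\ra G$, and $\pi_2^*\eta_0=\lambda\pi_1^*\eta_0$. So $\eta_0$ vanishes on the connected subgroup $\pi_2(\ker\pi_1)$, which must be trivial. Hence $\pi_2=\alpha_0\circ\pi_1$ for an endomorphism $\alpha_0$ of $G$. As $\alpha_0^*\eta_0=\lambda\eta_0$, the kernel of $\alpha_0$ is finite. Thus $h\circ g=\alpha\circ h$, where $\alpha$ is an isogeny followed by a translation.

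\medskip

{\it Step 4}. The closure $Z$ of $h(U)$ has positive dimension, and $\alpha(Z)=Z$. The map $y\mapsto T_{h(y)}Z\subset\operatorname{Lie}G$ is an equivariant rational map from $Y$ to a Grassmannian. By Lemma \ref{nolin} it is constant, so $Z$ is a translate of a semiabelian subvariety. We may therefore assume that $h$ is dominant. If $G$ is not a torus, replace it by its maximal abelian quotient, to which $\alpha$ descends. This gives a flat factor.\qed

\section{Proof of Theorem \ref{main}}

{\it Proof of assertion 1}.

\medskip

{\it Step 1}. Choose $n$ minimal such that $M=M_n$ contains a non-constant $\d$-invariant $F$. Then $\p_aF\neq0$ for some $a$. Indeed, otherwise Lemma \ref{const} gives $n\geq1$ and $F=\phi(F_1)$, and $F_1\in M_{n-1}$ is again a non-constant $\d$-invariant.

Introduce variables $x=(x_a)$ and $y=(y_{i,a})$, $1\leq i\leq n$. Consider the Taylor homomorphism
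$$\cT=\exp\Big(\sum x_a\p_a+\sum y_{i,a}\p_{i,a}\Big):M\ra M[[x,y]],$$
and put $\widehat F=\cT F$. The commuting derivations
$$D_a=\p_a-\p/\p x_a,\qquad D_{i,a}=\p_{i,a}-\p/\p y_{i,a}$$
of $M[[x,y]]$ kill $\cT(M)$. Extend $\s$ to $M[[x,y]]$ by
$$\s(x_a)=\cT(\s T_a)-\s T_a,\qquad \s(y_{i,a})=\cT(\s\phi^iT_a)-\s\phi^iT_a.$$
The series $\s(x_a)$ lie in $\cO[[x]]$, because the coordinates $T$ are \'etale. Their Jacobian matrix $J=(\p_a\s T_b)$ at the origin lies in $GL_N(\cO)$, because $f$ is separable mod $p$. The series $\s(y_{i,a})$ lie in $M[[y]]$, because $\s\phi^iT_a=\phi^i\s T_a$. Their Jacobian matrix at the origin is block diagonal with blocks $\phi^i(J)$.

The continuous homomorphisms $\s\circ\cT$ and $\cT\circ\s$ both lift $\s:M\ra M$, and they agree on the $\phi^iT_a$. Hence they are equal. In particular
\begin{equation}
\label{inv}
\s\widehat F=\widehat F.
\end{equation}

\medskip

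{\it Step 2}. Let $\Theta=\bigoplus M[[x]]\,\p/\p x_a$ and $\Theta'=\bigoplus M[[y]]\,\p/\p y_{i,a}$. Define $M$-subspaces $\fb\subset\fa\subset\Theta$ by
\begin{align*}
\fa&=\{\xi\in\Theta:\ (\xi+\xi')\widehat F=0\ \text{for some }\xi'\in\Theta'\},\\
\fb&=\{\xi\in\Theta:\ \xi\widehat F=0\}.
\end{align*}
The operators $D_a$ and $D_{i,a}$ act on $\Theta$ and $\Theta'$ by commutators. They preserve $\fa$ and $\fb$, since they kill $\widehat F$. On $\Theta$ the operator $D_{i,a}$ acts as $\p_{i,a}$ on the coefficients.

The map $\s$ acts semilinearly on $\Theta$ and $\Theta'$, by $\xi\mapsto\xi^\s$, where $\xi^\s\circ\s=\s\circ\xi$. It preserves $\fa$ and $\fb$ by \eqref{inv}.

We claim that $\fa/\fb$ has finite dimension over $M$. Write $\widehat F=\sum_\beta F_\beta(x)y^\beta$. Since $M[[x]]$ is Noetherian, there is an $m$ such that the gradients of the $F_\beta$ with $|\beta|\leq m$ generate the module spanned by all the gradients. Suppose $(\xi+\xi')\widehat F=0$ and $\xi'\equiv0$ mod $(y)^{m+1}$. Then $\xi F_\beta=0$ for $|\beta|\leq m$, hence for all $\beta$, so $\xi\in\fb$. Thus $\fa/\fb$ is a subquotient of $\Theta'/(y)^{m+1}\Theta'$.

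\medskip

{\it Step 3}. We claim that the map $\fa\ra M^N$, $\xi\mapsto\xi(0)$, is onto. The argument is modeled on Gromov's open-dense orbit theorem \cite{gromov}.

Let $I\subset M$ be the closed subfield fixed by $\s$. By Lemma \ref{nolin} the elements of $k(\overline X)$ fixed by $\s$ lie in $k$. It follows that $\overline I$ and $k(\overline X)$ are linearly disjoint over $k$. Indeed, take a shortest linear relation among elements of $\overline I$, with coefficients in $k(\overline X)$ and with one coefficient equal to $1$. Applying $\s$ and subtracting shows that all its coefficients are fixed by $\s$.

So the reductions of $T_1,\dots,T_N$ are algebraically independent over $\overline I$. By Lemma \ref{der} there is a derivation $v$ of $M$ which kills $I$ and takes any prescribed values at the $T_a$.

Fix $j\geq1$. Let ${\mathbb A}$ be the affine space over $K$ whose points are power series in $x,y$ modulo $(x,y)^{j+1}$. Let $H$ be the connected algebraic group of $j$-jets of invertible substitutions $(x,y)\mapsto(x'(x),y'(y))$ that fix the origin. It acts on ${\mathbb A}$. Let $z\in{\mathbb A}(M)$ be the class of $\widehat F$. By \eqref{inv}, applying $\s$ to the coordinates of $z$ gives a point of $H(M)z$.

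Let $Z\subset{\mathbb A}$ be the smallest closed $H$-stable $K$-subvariety containing $z$. It is geometrically integral, as $H$ is connected and $K$ is algebraically closed in $M$. By Rosenlicht's theorem \cite{ros}, a dense $H$-stable open set $Z^0\subset Z$ admits a $K$-morphism $\kappa:Z^0\ra Q$ whose geometric fibers are the orbits. After shrinking, $Q$ is smooth and affine and $\kappa$ is smooth. By the minimality of $Z$ we have $z\in Z^0(M)$.

The coordinates of $\kappa(z)$ are fixed by $\s$, so they are killed by $v$. Hence the tangent vector $v(z)$ to $Z$ at $z$, obtained by applying $v$ to the coordinates, is tangent to the orbit of $z$. That is, $v(z)\in\operatorname{Lie}(H)\cdot z$. On the other hand, since the $D$'s kill $\widehat F$, applying $v$ to the coefficients of $\widehat F$ gives
$$\Big(\sum v(T_a)\,\p/\p x_a+\sum v(\phi^iT_a)\,\p/\p y_{i,a}\Big)\widehat F.$$
Subtracting, we find $\xi\in\Theta$ and $\xi'\in\Theta'$ with
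$$\xi(0)=(v(T_a))_a,\qquad(\xi+\xi')\widehat F\equiv0\mod(x,y)^{j+1}.$$
These conditions involve only the $j$-jets of $\xi$ and $\xi'$. As $j$ varies, their solutions form an inverse system of non-empty finite dimensional affine spaces. Such a system has a non-empty limit, and the claim follows.

\medskip

{\it Step 4}. Let $\fa_j$ and $\fb_j$ be the images of $\fa$ and $\fb$ in $\Theta_j=\Theta/(x)^{j+1}\Theta$. The monomial basis identifies $\Theta_j$ with some $M^m$.

These subspaces are stable under the $\p'$, acting on coordinates. So the entries of their reduced echelon bases are killed by the $\p'$, and lie in $M_0$ by Lemma \ref{const}. By Step 1, $\s$ acts on $\Theta_j$ as $w\mapsto A\s(w)$ with $A\in GL_m(\cO)$. Lemma \ref{alg} now shows that $\fa_j$ and $\fb_j$ are spanned by their intersections $\fa_j^0$ and $\fb_j^0$ with $K(X)^m$.

By Step 2 the surjections $\fa_{j+1}/\fb_{j+1}\ra\fa_j/\fb_j$ are isomorphisms for large $j$. So $W=\fa_j^0/\fb_j^0$ is a finite dimensional $K(X)$-space, independent of $j$ for large $j$. The operators $D_a:\Theta_{j+1}\ra\Theta_j$ preserve vectors with coordinates in $K(X)$. They commute and satisfy the Leibniz rule. So they define an integrable connection $\sum dT_a\otimes D_a$ on $W$.

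On $K(X)[[x]]$ we have $D_a\circ\s=\sum_b\p_a(\s T_b)\,\s\circ D_b$, as one checks on $K(X)$ and on the $x_b$. Consequently
$$[D_a,\xi^\s]=\sum_b\p_a(\s T_b)\,[D_b,\xi]^\s.$$
Since $A$ is invertible, this says that $\s$ induces an isomorphism of connections $f^*W\simeq W$.

\medskip

{\it Step 5}. By Step 3, $\fa_0^0$ is the space of all rational vector fields on $X_K$. On it $\s$ acts as pull-back by the generically \'etale map $f$. Every $\xi\in\fb$ satisfies $\sum_a\xi_a(0)\,\p_aF=0$, so $\fb_0^0\neq\fa_0^0$ by Step 1. Let $P$ be the annihilator of $\fb_0^0$ in the space of rational $1$-forms. Then $P\neq0$ and $f^*P\subset P$. The surjection $W\ra\fa_0^0/\fb_0^0$ gives an equivariant embedding of $P$ into the dual connection $V=W^\vee$.

Choose an isomorphism $\overline K\simeq\bC$ and normalize $X_\bC$. Proposition \ref{flat} applies and yields a flat factor.\qed

\bigskip

{\it Proof of assertion 2}.

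\medskip

{\it Step 1}. The data $Y,g,G,\alpha,h$ are defined over a number field. At all but finitely many primes they spread out over $R$ in such a way that $p$ is odd, the special fibers are integral, $G$ is an abelian scheme or a split torus, and all the maps are smooth at the generic points of the special fibers. We get inclusions
$$M_n(X)\subset M_n(Y)\supset M_n(G)$$
compatible with $\s$. The first one is a finite extension.

It suffices to find a non-constant $F\in M_n(G)$ fixed by $\s$. Indeed, let $\Pi$ be its minimal polynomial over $M_n(X)$. Then $\s\Pi$ is monic of the same degree and vanishes at $F$, so $\s\Pi=\Pi$. The coefficients of $\Pi$ are therefore $\d$-invariants of $f$. They do not all lie in $K$, since $K$ is algebraically closed in $M_n(Y)$.

\medskip

{\it Step 2}. By \cite{char} there is a non-zero homomorphism $\psi:J^2(G)\ra\widehat{\mathbb G}_a$. For a torus one may take $p^{-1}\log(\phi(z)/z^p)$, with $z$ a coordinate. Each $\phi^j\psi$ is again a homomorphism. These functions are linearly independent over $K$, because applying $\phi$ raises by one the largest $i$ for which some $\p_{i,a}$ does not kill the function.

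Let $\alpha_0$ be the isogeny underlying $\alpha$. Choose $S\in\bZ[t]$ with $S(\alpha_0)=0$ and $S(0)\neq0$. For a homomorphism $\chi:J^n(G)\ra\widehat{\mathbb G}_a$ the difference $\s\chi-\chi\circ\alpha_0$ is constant. Hence $(\s-1)S(\s)\chi=0$.

Put $e=\deg S+1$, and for $0\leq j\leq e$ consider the column vector
$$w_j=(\s^i\phi^j\psi)_{0\leq i<e}\in M_{e+2}(G)^e.$$
We have $\s w_j=Cw_j$ for a single matrix $C\in GL_e({\mathbb Q})$. These $e+1$ vectors are linearly dependent. Take a shortest relation $\sum a_jw_j=0$ with one coefficient equal to $1$. Applying $C^{-1}\s$ and subtracting shows that all $a_j$ are fixed by $\s$. Since $\sum a_j\phi^j\psi=0$, some $a_j$ does not lie in $K$. This is the required $F$.\qed

\bigskip

{\it Proof of Corollary \ref{cor1}}. A flat factor over $\overline K$ of a system defined over $\overline{\mathbb Q}$ spreads out over a $\overline{\mathbb Q}$-variety. Specializing at a general closed point gives a flat factor over $\overline{\mathbb Q}$. Now apply Theorem \ref{main}.\qed

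\bigskip

{\it Proof of Corollary \ref{cor2}}. By Theorem \ref{main} there is a flat factor $h:Y\dra G$.

1) Pull back by $h$ an invariant $1$-form on $G$ which is an eigenvector of $\alpha^*$. This gives $\eta\neq0$ with $g^*\eta=\lambda\eta$. Let $\nu\in\operatorname{Sym}^m\Omega$ be the product of the $m$ distinct conjugates of $\eta$ over $\overline K(\bP^N)$. Comparing minimal polynomials gives $f^*\nu=\lambda^m\nu$.

The reduced polar divisor $\Sigma$ of $\nu$ is non-empty, because $H^0(\bP^N,\operatorname{Sym}^m\Omega)=0$. Pull-backs of regular forms are regular, so $f(\Sigma)\subset\Sigma$. If $f$ were unramified along every component of $f^{-1}(\Sigma)$, we would have $f^*\Sigma\leq\Sigma$, which is impossible for reasons of degree. So some critical component is mapped into $\Sigma$, and it is preperiodic.

2) We may take $Y$ smooth, and $G$ has dimension one. If $G$ is an elliptic curve, then $Y$ has positive genus and an endomorphism of degree greater than $1$. So $Y$ has genus one and $f$ is a Latt\`es map. If $G={\mathbb G}_m$, the set of zeros and poles of $h$ is totally invariant under $g$. By the Riemann--Hurwitz formula $Y=\bP^1$ and $g$ is conjugate to a power map. The finite quotients of power maps are the power maps and the Chebyshev polynomials up to sign \cite{milnor}.\qed

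\begin{thebibliography}{99}

\bibitem{BD} J.-Y. Briend, J. Duval, {\it Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $P^k(\bC)$}, Publ. Math. IH\'ES 93 (2001).

\bibitem{char} A. Buium, {\it Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. 122 (1995), 309--340.

\bibitem{book} A. Buium, {\it Arithmetic Differential Equations}, Math. Surveys and Monographs 118, AMS, 2005.

\bibitem{modp} A. Buium, {\it Complex dynamics and invariant forms mod $p$}, Int. Math. Res. Not. (2005).

\bibitem{survey} A. Buium, {\it Differential calculus with integers}, arXiv:1308.5194.

\bibitem{BS} A. Buium, A. Saha, {\it The first $p$-jet space of an elliptic curve: global functions and lifts of Frobenius}, arXiv preprint, 2013.

\bibitem{BZ} A. Buium, K. Zimmerman, {\it Differential orbit spaces of discrete dynamical systems}, J. reine angew. Math. 580 (2005).

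\bibitem{casale} G. Casale, {\it Enveloppe galoisienne d'une application rationnelle de $\bP^1$}, Publ. Mat. 50 (2006).

\bibitem{christol} G. Christol, {\it Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. 9 (1979).

\bibitem{deligne} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{hodge} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{FP} C. Favre, J. V. Pereira, {\it Foliations invariant by rational maps}, arXiv:0907.1367.

\bibitem{gromov} M. Gromov, {\it Rigid transformations groups}, in G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988.

\bibitem{iitaka} S. Iitaka, {\it Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 23 (1976).

\bibitem{LPRT} F. Lo Bianco, J. V. Pereira, E. Rousseau, F. Touzet, {\it Rational endomorphisms of codimension one holomorphic foliations}, arXiv:2007.12541.

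\bibitem{meng} S. Meng, {\it Building blocks of amplified endomorphisms of normal projective varieties}, Math. Z. 294 (2020).

\bibitem{milnor} J. Milnor, {\it On Latt\`es maps}, in Dynamics on the Riemann Sphere, Eur. Math. Soc., 2006.

\bibitem{ros} M. Rosenlicht, {\it Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956).

\bibitem{SS} R. Sch\"afke, M. F. Singer, {\it Consistent systems of linear differential and difference equations}, arXiv:1605.02616.

\bibitem{SHR} E. de Shalit, C. Hardouin, J. Roques, {\it Hypertranscendence and $q$-difference equations over elliptic function fields}, arXiv:2409.10092.

\end{thebibliography}
\end{document}
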